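\documentclass[11pt]{article}
\usepackage{amsmath, amssymb}

\title{A numerical criterion for moving divisors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\def\Z{\text{\bf Z}}
\def\Q{\text{\bf Q}}
\def\A{\text{\bf A}}
\def\P{\text{\bf P}}
\def\F{\text{\bf F}}
\def\Fb{\overline{\F}}
\def\arrow{\rightarrow}
\def\qed{\ QED }
\def\Aut{\text{Aut}}
\def\Spec{\text{Spec}\,}

\begin{document}
\maketitle

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}

By Reeb's stability theorem, a compact leaf of a foliation is surrounded by compact leaves if its holonomy is finite. A divisor $D$ with torsion normal bundle in a projective variety resembles a compact leaf to first order. Infinitely many obstructions stand between that resemblance and the conclusion that some multiple of $D$ is a fiber of a fibration.

In positive characteristic, each obstruction dies on a finite covering of $D$, but the degrees of the coverings may grow without bound. We prove that their rate of growth decides whether a multiple of $D$ moves. Suppose that the successive coverings have degrees $1=e_1\leq e_2\leq e_3\leq\cdots$ over $D$. If
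$$\frac{1}{e_1}+\frac{1}{e_2}+\cdots+\frac{1}{e_n}>2$$
for some $n$, then a multiple of $D$ moves. Conversely, if a multiple moves, then the sum can be made arbitrarily large (Theorem \ref{main}). The theorem holds for normal varieties in every dimension and every characteristic, and $D$ may be reducible or non-reduced. The constant 2 cannot be lowered.

Two criteria for moving a divisor were known. Mumford stated that, in positive characteristic, it suffices for $O(mD)$ to be trivial on the scheme $mD$ \cite[p.~336]{Mumford}. Proofs were given by Ma\c sek \cite{Masek} and, in any dimension, by Totaro \cite[Lemma 4.1]{Totaro}. Over the complex numbers, Neeman showed that triviality on $(m+1)D$ suffices \cite[Article 2, Theorem 5.1]{Neeman}, building on Ueda's work \cite{Ueda}. Both criteria come from the simplest sequence of degrees, $1,m,\ldots,m$ (Corollary \ref{classical}). What is new in Theorem \ref{main} is that the obstructions are allowed to be nonzero.

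One reason to want such criteria is the abundance conjecture, where the last step is to move a pluricanonical divisor. Mumford's criterion plays that role in the work of Bernasconi, Witaszek and Xu on 3-folds \cite{BWX}, and it is also used by Du \cite{Du}. The model statement is due to Sakai \cite{Sakai} and Ma\c sek \cite{Masek}: over $\Fb_p$, a curve of genus 1 and self-intersection zero on a surface has a multiple that moves. Totaro showed that this fails in genus 2 \cite{Totaro}. Keel's proof in genus 1 \cite[Theorem 2.1]{Totaro} depends on the vanishing of $H^1$ for nontrivial torsion line bundles. That vanishing already fails on a bielliptic surface, so higher dimensions need a different argument.

For a divisor which is ordinary in a suitable sense, we construct a canonical holonomy group acting on a power series ring. (Over the complex numbers, holonomy requires the choice of a foliation; see \cite{CLPT}.) Our criterion then becomes a dichotomy. Either the holonomy is finite and a multiple of $D$ moves, or it is infinite and its Herbrand function is bounded by 1 (Theorem \ref{dichotomy}). Wintenberger's theory of the field of norms rules out the second case for nilpotent groups. This gives a form of the Sakai--Ma\c sek theorem in all dimensions: {\it over $\Fb_p$, a Frobenius split Cartier divisor with numerically trivial normal bundle and virtually nilpotent fundamental group has a multiple that moves} (Theorem \ref{nilpotent}). The ambient variety need only be normal and projective. Infinite holonomy does occur, on an explicit rational surface in every odd characteristic (Theorem \ref{example}).

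These results prove a case of abundance in numerical dimension 1 (Corollary \ref{abundance}), but they fall short of the general case. We assume that a pluricanonical divisor exists, and we have not removed the hypotheses on its Frobenius and its fundamental group. Nor do we answer Keel's question whether a line bundle of positive degree on every curve of a surface over $\Fb_p$ is ample \cite[Question 0.9]{Keel}.

\section{Notation}
\label{notation}

We work over an algebraically closed field $k$. Throughout, $X$ is a normal projective variety of dimension at least 2, and $D$ is a nonzero effective Cartier divisor on $X$. We put $L=O(D)$, and {\it we always assume that the normal bundle $N=L|_D$ is numerically trivial}. Then $L$ is nef of numerical dimension 1. Line bundles on $X$ are written additively. The subscheme defined by the $j$th power of the ideal of $D$ is called $jD$.

We say that $D$ {\it moves} if $L$ is semi-ample. By Mourougane and Russo \cite[Corollary 1]{MR}, it is equivalent to require that $h^0(X,aL)\geq 2$ for some $a>0$. If $D$ moves, then the morphism given by some $aL$ contracts $D$ to a finite set, and so $aL$ is trivial on a neighborhood of $D$.

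Let $X'\arrow X$ be a generically finite surjection of normal projective varieties. If the pullback $D'$ moves, then so does $D$. Indeed, take a nonconstant rational function on $X'$ with poles only on $D'$. The coefficients of its characteristic polynomial have poles only on $D$, and they are not all constant.

A scheme $Y$ of characteristic $p$ is {\it Frobenius split} if $O_Y\arrow F_*O_Y$ splits as a map of $O_Y$-modules. Such a scheme is reduced, and its etale coverings are Frobenius split. Fundamental groups are etale fundamental groups. A profinite group is {\it virtually nilpotent} if it has an open nilpotent subgroup.

\section{Towers over a divisor}

In this section we define the coverings which kill the obstructions, and we state the main theorem. The construction is a global form of MacLane's method of key polynomials \cite{MacLane}.

Let $W_0=X\times\A^1$, with coordinate $t$ on $\A^1$. Let $E_0=X$ be the fiber $t=0$, and let $Z_1=D\subset E_0$. Suppose we have a scheme $W_{i-1}$, flat over $\A^1$, and an effective Cartier divisor $Z_i$ in its special fiber $E_{i-1}$. Let $I$ be the ideal of $Z_i$ in $W_{i-1}$, and define the affine blow-up
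$$W_i=\Spec O_{W_{i-1}}[I/t].$$
It is flat over $\A^1$ and equal to $X\times\A^1$ where $t\neq 0$. Locally $I$ is generated by a regular sequence $(t,\phi)$ in a ring $A$, and then
$$W_i=\Spec A[u]/(tu-\phi),\qquad E_i=\Spec (A/I)[u].$$
We call $u=\phi/t$ a {\it fiber coordinate}. Changing $\phi$ changes $u$ by an affine transformation. So $E_i\arrow Z_i$ is a torsor under a line bundle $N_i$, the normal bundle of $Z_i$ in $E_{i-1}$. In particular, functions on $E_i$ are filtered by their degree in $u$, with graded pieces $N_i^{-j}$ for $j\geq 0$. For $i=1$ we take $\phi$ to be a local equation of $D$ in $X$, and this identifies $E_1$ with the total space of $N$.

A {\it multisection of degree $\delta$} of $E_i$ is a closed subscheme defined, locally on $Z_i$, by a monic polynomial in $u$ of degree $\delta\geq 1$. A {\it tower over $D$} is a sequence $Z_1,\ldots,Z_n$ as above in which each $Z_{i+1}$ is a multisection of $E_i$, and $Z_2$ is disjoint from the zero section of $N$. Then $Z_i$ is finite and flat over $D$, of some degree $e_i$. The {\it sum} of the tower is
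$$\sigma=1/e_1+\cdots+1/e_n.$$

The transformation rule for monic polynomials shows that $N_{i+1}$ is the pullback of $N_i^{\delta}$, where $\delta=e_{i+1}/e_i$. Since $Z_2$ avoids the zero section, $N$ becomes trivial on $Z_2$. Hence $N_i$ is trivial for $i\geq 2$, and the torsor $E_i$ has a class $\eta_i\in H^1(Z_i,O)$. This class is the obstruction to extending the tower without raising the degree.

The local equations also show that a tower can be pulled back, with the same degrees, along any morphism of varieties whose image meets $D$ without being contained in it.

\begin{lemma}
\label{exist}
(1) If $mL$ is trivial on $jD$ for positive integers $m$ and $j$, then there is a tower with $e_2=\cdots=e_{j+1}=m$. Its sum is $1+j/m$.

(2) In positive characteristic, every tower of length at least 2 can be extended.
\end{lemma}

{\bf Proof. }(1) There are local equations $f_\alpha$ for $mD$ which agree on $(m+j)D$. The functions $g_\alpha=f_\alpha/t^m-1$ are regular on $W_1$ and agree modulo $t^j$. Define $Z_{i+1}\subset E_i$ by the equation $g_\alpha/t^{i-1}=0$ for $1\leq i\leq j$. For $i=1$, this is a multisection of degree $m$ avoiding the zero section. For $2\leq i\leq j$, the function $g_\alpha/t^{i-1}$ is by induction a fiber coordinate on $E_i$, independent of $\alpha$. So $Z_{i+1}$ is a section.

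(2) Choose local fiber coordinates $u_\alpha$ on $E_n$ whose differences are a cocycle representing $\eta_n$. The classes $\eta_n,F^*\eta_n,(F^*)^2\eta_n,\ldots$ are linearly dependent. So there is a monic additive polynomial $P$ with $P(u_\alpha)-P(u_\beta)=b_\alpha-b_\beta$, for some local functions $b_\alpha$ on $Z_n$. The equations $P(u_\alpha)=b_\alpha$ define a multisection. \qed

\begin{theorem}
\label{main}
Let $D$ be a nonzero effective Cartier divisor with numerically trivial normal bundle in a normal projective variety over an algebraically closed field. The following are equivalent.

(1) The line bundle $O(D)$ is semi-ample.

(2) There are towers over $D$ with arbitrarily large sum.

(3) Some tower over $D$ has sum greater than 2.
\end{theorem}

If $D$ moves, then a fixed multiple of $L$ is trivial on $jD$ for all $j$. So (1) implies (2) by Lemma \ref{exist}. Clearly (2) implies (3). We prove that (3) implies (1) in section \ref{wronskian}.

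\begin{corollary}
\label{classical}
If $mL$ is trivial on $(m+1)D$ for some $m>0$, then $D$ moves. In positive characteristic, it is enough that $mL$ be trivial on $mD$.
\end{corollary}

{\bf Proof. }In the first case, Lemma \ref{exist} gives a tower with sum $2+1/m$. In the second, it gives a tower with sum 2, which can be extended. \qed

{\bf Example. }In characteristic zero, take the ruled surface attached to a nonsplit extension of $O$ by $O$ on an elliptic curve. It has a section with trivial normal bundle which does not move \cite[section 4]{Totaro}. That section has a tower with $e_1=e_2=1$, so the inequality in (3) must be strict.

\section{Multiplicities of sections}

The assumption that $D$ does not move enters the proof only through the following estimate.

\begin{lemma}
\label{zero}
Let $X$ be a smooth surface, and suppose that $D$ does not move. Let $H$ be an ample line bundle such that $H-K_X$ is ample. Then there are a point $x\in X-D$ and a constant $C$ such that, for all $T\geq 1$, every nonzero section of $H+TL$ has multiplicity at most $C\sqrt{T}$ at $x$.
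\end{lemma}

{\bf Proof. }We first show that only finitely many curves $G$ have $L\cdot G=0$. All but finitely many such curves are numerically proportional to $L$ \cite[Lemma 3.1]{Totaro}, and these are pairwise disjoint. Any infinite family of pairwise disjoint curves on $X$ is contained in the fibers of a morphism onto a curve \cite[Theorem 1.1]{BPS}. In that case $L$ would have degree zero on the fibers, so that $D$ would be contained in fibers. Since $D^2=0$, Zariski's lemma would make a multiple of $D$ a sum of fibers, and $D$ would move.

Choose $x$ outside these finitely many curves. Put $M=H+TL$, and let $B$ be the divisor of a nonzero section of $M$. Every component of $B$ through $x$ has $L$-degree at least 1. So there are at most $B\cdot L=H\cdot L$ such components, counted with multiplicity.

Let $G$ be one of them, with multiplicity $m$ at $x$. Since $M$ is ample, $0<G\cdot M\leq M^2$. The Hodge index theorem gives $G^2\leq (G\cdot M)^2/M^2\leq M^2$. Also $K_X\cdot G\leq H\cdot G\leq H\cdot M$. By the genus formula,
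$$m(m-1)\leq G^2+K_X\cdot G+2\leq M^2+H\cdot M+2.$$
The right side is linear in $T$, because $L^2=0$. \qed

\section{The Wronskian of a linear system}
\label{wronskian}

We now finish the proof of Theorem \ref{main}. A tower forces the Wronskian of the linear system $|H+TL|$ to vanish to high order along $D$, and we compare that order with its degree. This use of Wronskians is modeled on the arguments of Roth \cite{Roth} and St\"ohr--Voloch \cite{SV}. The first lemma shows where the sum of a tower comes from.

\begin{lemma}
\label{degree}
Let $Z_1,\ldots,Z_n$ be a tower with sum $\sigma$, let $M$ be a line bundle on $X$, and let $f\in H^0(X,M)[t]$. Suppose that $f$ is divisible by $t^j$ on $W_n$. Then the restriction of $f/t^j$ to $E_n$ has degree at most $j/(e_n\sigma)$ in the fiber coordinate.
\end{lemma}

{\bf Proof. }Consider one step $A\subset A'=A[u]/(tu-\phi)$, with $I=(t,\phi)$. Since $(t,\phi)$ is a regular sequence, division by $t^a$ identifies $I^a/I^{a+1}$ with the polynomials of degree at most $a$ in $(A/I)[u]$. By induction on $a$, it follows that $t^aA'\cap A=I^a$.

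We can assume that $f/t^j$ is nonzero on $E_n$. Let $t^{v_i}$ be the highest power of $t$ dividing $f$ on $W_i$, so that $0\leq v_0\leq\cdots\leq v_n=j$. Put $f_i=f/t^{v_i}$ and $m_i=v_i-v_{i-1}$. By the previous paragraph, $f_{i-1}$ lies in the $m_i$th power of the ideal of $Z_i$, and $f_i|_{E_i}$ has degree at most $m_i$.

For $i\geq 2$, the nonzero section $f_{i-1}|_{E_{i-1}}$ is therefore locally divisible by the $m_i$th power of a monic polynomial of degree $e_i/e_{i-1}$. Its degree is at most $m_{i-1}$, so $m_ie_i\leq m_{i-1}e_{i-1}$. Hence $m_i\geq m_ne_n/e_i$ for all $i$, and
$$j\geq m_1+\cdots+m_n\geq m_ne_n\sigma.$$
\qed

{\bf Proof of Theorem \ref{main}. }Suppose that $D$ does not move, and let $Z_1,\ldots,Z_n$ be a tower with $n\geq 2$. We have to show that its sum $\sigma$ is at most 2.

We first reduce to a smooth surface. By de Jong's theorem on alterations \cite{deJong} and section \ref{notation}, we can assume that $X$ is smooth. Suppose that $d=\dim X\geq 3$, and let $S$ be a general hypersurface section of high degree. By Serre duality on $D$ and Fujita's vanishing theorem \cite{Fujita}, we have
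$$H^1(D,aL-S)^*=H^{d-2}(D,K_D+S-aL)=0$$
for all $a$ simultaneously, since $-aL$ is nef on $D$. Also $H^1(X,-S)=0$. By induction on $a$, we get $H^1(X,aL-S)=0$ for all $a\geq 0$. So every section of $aL$ on $S$ extends to $X$, and $D\cap S$ does not move in $S$. Repeating this, we can assume that $X$ is a smooth surface.

Fix an ample line bundle $H$ such that $H-K_X$ is ample, $H^1(Z_n,H)=0$, and the number $h=\chi(D,H)$ is positive. The direct image of $O_{Z_n}$ on $D$ is an iterated extension of $e_n$ powers of $N$. Therefore
$$h^0(Z_n,H)=e_nh.$$
Let $T$ be a large integer; constants below do not depend on $T$. Put $M=H+TL$, $V=H^0(X,M)$, and $r=\dim V$. Since $H^2(X,M)=0$, we have
$$r\geq\chi(X,M)=hT+\chi(X,H).$$

Let $F_j\subset V[t]$ be the $k[t]$-submodule of elements divisible by $t^j$ on $W_n$. Division by $t^j$ embeds $F_j/F_{j+1}$ into $H^0(E_n,M)$. Both $L$ and $N_n$ are trivial on $Z_n$, so Lemma \ref{degree} gives
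$$\dim F_j/F_{j+1}\leq\Big(\frac{j}{e_n\sigma}+1\Big)e_nh=\frac{jh}{\sigma}+e_nh.$$
Take $J=\lfloor\sigma T\rfloor$. The module $F_J$ contains $t^JV[t]$, and its colength $\lambda$ in $V[t]$ is at most $h\sigma T^2/2+O(T)$. Thus
$$\lambda/r\leq\sigma T/2+O(1).$$
Choose a basis $s_1,\ldots,s_r$ of $V$ and a $k[t]$-basis $f_1,\ldots,f_r$ of $F_J$. We can arrange that the matrix expressing the $f_i$ in terms of the $s_i$ has determinant $t^\lambda$.

Let $x$ and $C$ be as in Lemma \ref{zero}, and let $\ell=\lceil C\sqrt{T}\rceil$. Let $P^\ell(M)$ be the bundle of $\ell$-jets of sections of $M$. It has a filtration with quotients $S^i\Omega^1_X\otimes M$ for $0\leq i\leq\ell$. The exterior product of the jets of $s_1,\ldots,s_r$ is a section
$$w\in H^0(X,\Lambda^rP^\ell(M)),$$
and $w(x)\neq 0$ by Lemma \ref{zero}.

We now bound from below the vanishing of $w$ along $D$. Cover $X$ by finitely many affine open sets $\Spec A$ on which $H$, $L$ and $\Omega^1_X$ are trivial. Over one of them, $W_n$ is the spectrum of a finitely generated $A[t]$-algebra $A_n\subset A[t,1/t]$. So there is a constant $c$ such that $A_n$ is generated as a ring by elements of $t^{-c}A[t]$.

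Let $\partial:A\arrow A$ be a $k$-linear differential operator of order at most $\ell$, extended $k[t,1/t]$-linearly. Then
$$\partial(A_n)\subset t^{-c\ell}A_n.$$
Indeed, the $(\ell+1)$-fold commutators of $\partial$ with multiplication operators vanish. So the value of $\partial$ on any product of generators is an $A_n$-linear combination of its values on products of at most $\ell$ generators. Those products lie in $t^{-c\ell}A[t]$, which $\partial$ preserves.

In a local frame, each component of $w$ is a determinant $\Delta=\det(\partial_is_j)\in A$, where the $\partial_i$ are operators of order at most $\ell$. Since $f_j\in t^JA_n$, we have
$$t^\lambda\Delta=\det(\partial_if_j)\in t^{r(J-c\ell)}A_n.$$
So $\Delta\in t^\mu A_n$, where $\mu=r(J-c\ell)-\lambda$. Our estimates give
$$\mu/r\geq\sigma T/2-O(\sqrt{T}).\eqno{(*)}$$

It follows that $\Delta$ is divisible in $A$ by $y^\mu$, where $y$ is a local equation of $D$. To see this, suppose that $\Delta=y^a\Delta'$ with $a<\mu$. The function $y/t$ is a unit on $E_n$, because $Z_2$ avoids the zero section. So $\Delta'$ vanishes on $E_n$. Since $E_n$ is faithfully flat over $D$, the function $\Delta'$ is divisible by $y$. Thus $w$ vanishes on $\mu D$.

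Finally, fix a smooth ample curve $\Gamma$ through $x$. The bundle $\Omega^1_X|_\Gamma$ is an extension of two line bundles, each of degree at most some constant $b\geq 0$. So $\Lambda^rP^\ell(M)|_\Gamma$ is an iterated extension of line bundles of degree at most $r(M\cdot\Gamma+b\ell)$. It has a nonzero section vanishing on $\mu D\cap\Gamma$. Hence
$$\mu\,(L\cdot\Gamma)\leq r\,(H\cdot\Gamma+T\,L\cdot\Gamma+b\ell).$$
Since $L\cdot\Gamma>0$, this says that $\mu/r\leq T+O(\sqrt{T})$. Comparing with $(*)$ as $T$ goes to infinity, we find that $\sigma\leq 2$. \qed

\section{The holonomy of an ordinary divisor}
\label{holonomy}

From now on, $k$ has characteristic $p>0$, the divisor $D$ is connected and reduced, and $N$ is torsion. The last condition is automatic over $\Fb_p$ \cite[Lemma 1.3]{Totaro}. We will describe a canonical tower in terms of a group action.

Write the order of $N$ as $mq$, where $q$ is a power of $p$ and $m$ is prime to $p$. Let $D'\arrow D$ be the connected cyclic etale covering of degree $m$ which trivializes $N^q$. On $D'$, the bundle $N$ has order $q$. We say that the pair $(D,N)$ is {\it ordinary} if Frobenius is injective on $H^1(D',O)$ and $H^1(D',N^i)=0$ for $0<i<q$. The second condition is empty when the order of $N$ is prime to $p$.

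\begin{lemma}
\label{split}
If $D$ is Frobenius split, then $(D,N)$ is ordinary.
\end{lemma}

{\bf Proof. }The scheme $D'$ is Frobenius split, so Frobenius is injective on $H^1(D',O)$. Write $q=p^e$, and let $P=N^i$ on $D'$ with $0<i<q$. Both $O\arrow F^e_*O$ and
$$P\arrow P\otimes F^e_*O=F^e_*(P^q)\cong F^e_*O$$
are split. A nontrivial torsion line bundle on a connected reduced projective scheme has no nonzero sections. So there are no nonzero maps between $O$ and $P$, and hence $O\oplus P$ is a summand of $F^e_*O$. Since $H^1(F^e_*O)$ and $H^1(O)$ have the same dimension, $H^1(P)=0$. \qed

Assume that $(D,N)$ is ordinary. The maximal pro-$p$ etale covering of $D'$ is Galois over $D$; call its group $\Pi$. Let $Y$ run through the finite Galois coverings of $D$ which lie between $D'$ and this covering. Each $Y$ extends uniquely to an etale covering $jY$ of $jD$. Define
$$R_j=\varinjlim_Y H^0(jY,O),\qquad R=\varprojlim_j R_j.$$

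\begin{lemma}
\label{ring}
We have $R=k[[\tau]]$ and $R_{nq}=k[\tau]/(\tau^n)$, where $\tau$ locally generates the ideal of $qY$.
\end{lemma}

{\bf Proof. }The covering $\pi:Y\arrow D'$ is Galois with group a $p$-group. So $\pi_*\F_p$ is an iterated extension of constant sheaves $\F_p$. Hence $\pi_*O_Y$ has a filtration, compatible with Frobenius, whose quotients are $O_{D'}$.

This has two consequences. First, $H^0(Y,N^{-j})=H^1(Y,N^{-j})=0$ when $q$ does not divide $j$. Second, Frobenius is bijective on $H^1(Y,O)$, since taking the Frobenius-nilpotent part is an exact functor on finite-dimensional spaces. So $H^1(Y,O)=H^1(Y,\F_p)\otimes k$, and this group dies on a further $p$-covering.

Thus $\varinjlim H^1(Y,N^{-j})=0$ for every $j$. By the exact sequence
$$0\arrow N^{-j}\arrow O_{(j+1)Y}\arrow O_{jY}\arrow 0,$$
the map $R_{j+1}\arrow R_j$ is surjective. Its kernel has dimension 1 if $q$ divides $j$, and is zero otherwise. Choose $\tau\in R$ whose image spans the kernel for $j=q$. Then $\tau^n$ spans the kernel for $j=nq$. \qed

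The group $\Pi$ acts on $R$, with finite image on each $R_j$. We call its image $G\subset\Aut_k\,k[[\tau]]$ the {\it holonomy group} of $D$ in $X$. Let $e_n(G)$ be the order of the image of $G$ in the automorphism group of $k[\tau]/(\tau^n)$. Writing $v$ for the $\tau$-adic valuation, put
$$\Sigma(G)=\sum_{n\geq 1}\frac{1}{e_n(G)}=\int_Gv(g\tau-\tau)\,dg,$$
where the Haar measure has total mass 1. In the language of ramification theory \cite[chapter IV]{Serre}, $\Sigma(G)-1$ is the supremum of the Herbrand function of $G$.

\begin{theorem}
\label{dichotomy}
Let $(D,N)$ be ordinary, with holonomy group $G$. Then $D$ moves if and only if $G$ is finite. If $G$ is infinite, then $\Sigma(G)\leq 2$.
\end{theorem}

{\bf Proof. }If $D$ moves, then some multiple $aD$ is defined near $D$ by a single function $f$. This gives a nonzero $G$-invariant element of the maximal ideal of $R$. Since $R$ is finite over $k[[f]]$, the group $G$ is finite. Also, $\Sigma(G)=\infty$ for a finite group. So it remains to show that $D$ moves if $\Sigma(G)>2$. By Theorem \ref{main}, it suffices to construct, for each $n\geq 2$, a tower over $qD$ with degrees $e_1(G),\ldots,e_n(G)$.

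Choose $Y$ such that $\tau$ is defined on $nqY$. Represent each $g\in G$ by the polynomial $g(\tau)$ of degree less than $n$ congruent to $g\tau$. On a small etale neighborhood in $X$ of a point of $D$, the covering $nqY$ is split. Restricting $\tau$ to one sheet gives a local equation $y$ of $qD$, defined modulo $y^n$. Any other sheet gives $y'\equiv g'(y)$ modulo $y^n$, for some $g'\in G$.

We construct the tower by induction, with the following local description. The scheme $E_i$ is a disjoint union of affine lines over $qD$, indexed by the classes of elements $g\in G$ modulo $\tau^i$. On the line indexed by $g$, a fiber coordinate is
$$u_{i,g}=(y-g(t))/t^i.$$
This holds for $i=1$.

Given the description for some $i<n$, let $Z_{i+1}$ be the union of the sections $u_{i,g}=0$. If two elements of $G$ agree modulo $\tau^i$, their fiber coordinates on $E_i$ differ by a constant. That constant is zero exactly when the elements agree modulo $\tau^{i+1}$. So $Z_{i+1}$ is an etale multisection of degree $e_{i+1}(G)/e_i(G)$, and the description holds for $E_{i+1}$. Also, $Z_2$ avoids the zero section, since each $g(t)$ has nonzero linear term.

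To see that $Z_{i+1}$ is globally defined, replace $y$ by $y'\equiv g'(y)$. Since $t$ divides $y$ on $W_i$, the function $y'-g'(g(t))$ is congruent modulo $t^n$ to $y-g(t)$ times a unit along $E_i$. As $i<n$, this change only permutes the sections. So $Z_{i+1}$ descends from the etale neighborhoods. \qed

\section{Divisors with nilpotent fundamental group}

\begin{theorem}
\label{nilpotent}
Let $D$ be a connected reduced Cartier divisor with torsion normal bundle $N$ in a normal projective variety over an algebraically closed field of characteristic $p>0$. Suppose that $D$ is Frobenius split, or more generally that $(D,N)$ is ordinary. If $\pi_1(D)$ is virtually nilpotent, then $O(D)$ is semi-ample.
\end{theorem}

For example, the theorem applies to every Frobenius split etale quotient of the product of an abelian variety with a simply connected projective variety. By the classification of surfaces, it also applies to every smooth Frobenius split surface. By analogy with the Beauville--Bogomolov decomposition, one expects the hypothesis on $\pi_1$ to hold for all smooth Frobenius split varieties with trivial canonical bundle; see \cite{PZ}.

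We use the following theorem of Wintenberger \cite{Win04}. Let $H\cong\Z_p$ be a closed group of automorphisms of $k[[\tau]]$ which act trivially modulo $\tau^2$. Then the pair $(k((\tau)),H)$ is the field of norms, with its Galois action, of a totally ramified $\Z_p$-extension $K_\infty=\bigcup K_r$ of a field $K$. Here $K$ is a complete discretely valued field with residue field $k$, of characteristic 0 or $p$. The field of norms is an equivalence between such extensions and such pairs (see also \cite{Keating}). In particular, every automorphism of $k[[\tau]]$ which normalizes $H$ comes from a unique automorphism of the valued field $K_\infty$ preserving $K$.

By construction of the field of norms, $\tau$ is a norm-compatible sequence of uniformizers $\pi_r\in K_r$. There are natural ring isomorphisms
$$k[[\tau]]/(\tau^{n_r})\cong O_{K_r}/(\pi_r^{n_r})$$
taking $\tau$ to $\pi_r$, where $n_r\arrow\infty$ \cite[2.2.1 and 2.3.1]{Win83}.

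\begin{lemma}
\label{diverge}
Let $G$ be a finitely generated nilpotent pro-$p$ group acting faithfully on the $k$-algebra $k[[\tau]]$, with open kernel on each $k[\tau]/(\tau^n)$. Then $\Sigma(G)=\infty$.
\end{lemma}

{\bf Proof. }The group $G$ is a $p$-adic Lie group, and we use induction on its dimension. The statement is clear for finite groups. For an open subgroup $G'$, the integral formula gives $\Sigma(G)\geq\Sigma(G')/[G:G']$. So we can assume that $G$ is infinite and torsion-free. Let $H\cong\Z_p$ be a central subgroup, with generator $\gamma$.

Since $k^*$ has no $p$-torsion, $G$ acts trivially modulo $\tau^2$. So the operator $\gamma-1$ raises valuations by at least 1, and $\gamma^{p^r}-1=(\gamma-1)^{p^r}$ raises them by at least $p^r$. Therefore
$$\Sigma(H)\geq\sum_{r\geq 0}(p^{-r}-p^{-r-1})p^r=\infty.$$

Apply Wintenberger's theorem to $H$. The group $G$ acts on $K_\infty$, and $G/H$ acts faithfully on $K$ and trivially on its residue field. If $K$ has characteristic zero, then $G/H$ fixes the fraction field of the Witt vectors $W(k)$, over which $K$ is finite. Then $H$ is open in $G$, and we are done.

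Suppose that $K$ has characteristic $p$, so that $O_K=k[[\pi]]$ with $\pi=\pi_0$. We claim that, for $g\in G-H$,
$$v_K(g\pi-\pi)=\int_Hv(gh\tau-\tau)\,dh.$$
The proof is Tate's argument for finite groups \cite[chapter IV, Proposition 3]{Serre}. Let $f$ be the minimal polynomial of $\pi_r$ over $K$. Every coefficient of $gf-f$ is divisible by $g\pi-\pi$, and the constant term is $\pm(g\pi-\pi)$. Evaluating at $\pi_r$ gives
$$p^r\,v_K(g\pi-\pi)=v_{K_r}\big((gf)(\pi_r)\big)=\sum_{h\in H/H^{p^r}}v_{K_r}(gh\pi_r-\pi_r).$$
The function $h\mapsto v(gh\tau-\tau)$ is finite and locally constant on $H$, and so it is bounded. For large $r$, it therefore equals $v_{K_r}(gh\pi_r-\pi_r)$. This proves the claim.

If $g$ acts trivially modulo $\tau^n$, the claim gives $v_K(g\pi-\pi)\geq\sum_{i\leq n}1/e_i(H)$, which tends to infinity with $n$. So the action of $G/H$ on $k[[\pi]]$ satisfies the hypotheses of the lemma. Integrating the claim over $G/H$, we get $\Sigma(G)=\Sigma(G/H)$. This is infinite by induction. \qed

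{\bf Proof of Theorem \ref{nilpotent}. }By Lemma \ref{split}, the pair $(D,N)$ is ordinary. The maximal pro-$p$ quotient of $\pi_1(D')$ is finitely generated, since $H^1(D',\F_p)$ is finite. So the holonomy group $G$ has an open subgroup to which Lemma \ref{diverge} applies. Hence $\Sigma(G)=\infty$, and $D$ moves by Theorem \ref{dichotomy}. \qed

\begin{corollary}
\label{abundance}
Let $X$ be a normal projective variety over $\Fb_p$ such that $K_X$ is $\Q$-Cartier and nef of numerical dimension 1. Suppose that $K_X$ is $\Q$-linearly equivalent to a positive multiple of a connected Frobenius split Cartier divisor $D$ with virtually nilpotent fundamental group. Then $K_X$ is semi-ample.
\end{corollary}

{\bf Proof. }Since $O(D)$ is nef of numerical dimension 1, it is numerically trivial on $D$. So it is torsion on $D$, and Theorem \ref{nilpotent} applies. \qed

\section{A curve with infinite holonomy}

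We end by showing that an ordinary pair need not move without some hypothesis on the fundamental group. Like Totaro's examples \cite[section 6]{Totaro}, ours is a curve of bidegree $(2,3)$ in a blow-up of $\P^1\times\P^1$. His curves have normal bundle of order $p$, and he mentions without proof that order 2 is also possible. Here one set of equations works for all odd $p$.

\begin{theorem}
\label{example}
For every odd prime $p$, there is a smooth rational surface over $\Fb_p$ containing a nodal curve $D$ of arithmetic genus 2 such that $N$ has order 2, the pair $(D,N)$ is ordinary, and $D$ does not move.
\end{theorem}

{\bf Proof. }In $\P^1\times\P^1$ with coordinates $x,y$, let $C_0$ and $C_\infty$ be the lines $y=0$ and $y=\infty$. Let $V_a$ be the line $x=a$, for $a=1,-1,0$. Put
$$P^\pm=\frac{1}{x-1}+\frac{1}{x+1}\pm\frac{1}{x},\qquad Q^\pm=\frac{1}{x-1}\pm\frac{1}{x}.$$
Let $\epsilon_1=\epsilon_{-1}=1$ and $\epsilon_0=-1$. Let $\beta_a$ be the residue of $Q^+$ at $a$, so that $\beta_1=\beta_0=1$ and $\beta_{-1}=0$.

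Blow up the zero schemes of $P^+$ on $C_0$, of $P^-$ on $C_\infty$, and of $1+\beta_ay+y^2$ on each $V_a$. Let $D$ be the proper transform of the five lines. The blow-up is smooth along $D$, and we resolve any singularities elsewhere.

Let $S(x)$ be a rational function with poles only at $1,-1,0$, whose polar part at $a$ is that of $\epsilon_aP^+P^-$. Let $c_a$ be the value of $\epsilon_aP^+P^--S$ at $a$. The function $\rho_a=\epsilon_aQ^--Q^+$ is regular at $a$. Define
\begin{align*}
w^+&=P^+/y+Q^++Sy/P^+,\\
w^-&=P^-y+Q^-+S/(P^-y),\\
w_a&=P^+/y+Q^++\epsilon_aP^-y+\frac{\rho_a'(a)(x-a)y^2}{1+\beta_ay+y^2}.
\end{align*}
These functions generate $O(D)$ along $C_0$, $C_\infty$ and $V_a$, respectively. Over the blown-up points, this follows from the local equations $y/P^+$, $1/(P^-y)$ and $(x-a)/(1+\beta_ay+y^2)$ for $D$.

We compare the generators on the intersections of the thickened components $3C_0$, $3C_\infty$ and $3V_a$. Write $z=x-a$. At the node $C_0\cap V_a$, this means discarding the monomials $z^iy^j$ with $i\geq 2$ or $j\geq 2$. Then $1/w^+=zy$, and
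$$w_a=w^++c_a/w^+.$$
At $C_\infty\cap V_a$ we do the same with $1/y$ in place of $y$. Here $1/w_a=z/y$, and $y^2/(1+\beta_ay+y^2)=1-\beta_a/y+\cdots$. We find that
$$\epsilon_aw^-=w_a+\rho_a(a)+(\beta_a\rho_a'(a)-c_a)/w_a.$$
So the passage from $C_0$ to $C_\infty$ along $V_a$ is given, modulo $w^{-2}$, by the substitution
$$w\mapsto\epsilon_a\big(w+\rho_a(a)+\beta_a\rho_a'(a)/w\big).$$
For $a=1,-1,0$, these substitutions are
$$w-2+2/w,\qquad w+2,\qquad -(w+2+2/w).$$

The leading coefficients show that $N$ has order 2. Every etale covering of $D$ is a nodal union of rational curves, and its $H^1(O)$ is the cohomology of its dual graph. So $(D,N)$ is ordinary.

Put $\tau=1/w$. The loops in the dual graph of $D$ give a finite group $\Gamma$ of substitutions in $\tau$ modulo $\tau^4$, with a $p$-subgroup of index 2. Let $Y$ be the corresponding covering of $D$. The scheme $3Y$ is obtained by gluing its thickened components along their intersections. After applying the substitutions, our generators therefore glue to a generator of $O(Y)$ on $3Y$. Its inverse is a function on $4Y$ generating the ideal of $Y$. Thus $\Gamma$ is the image of the holonomy group $G$ modulo $\tau^4$.

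The loop through $V_1$ and $V_{-1}$ gives the element $g:w\mapsto w-4+2/w$. Conjugating it by a loop through $V_0$ gives $w\mapsto w+4+2/w$. The product of these two elements is $g':w\mapsto w+4/w$. Since $p$ is odd,
$$v(g\tau-\tau)=2,\qquad v(g'\tau-\tau)=3.$$
So $G$ has ramification breaks at both 1 and 2. In a finite group of automorphisms of $k[[\tau]]$, all positive breaks are congruent modulo $p$ \cite[chapter IV, Proposition 11]{Serre}. Hence $G$ is infinite, and $D$ does not move, by Theorem \ref{dichotomy}. \qed

\end{document}
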